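\documentclass[11pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\def\b{\mathbb }
\def\phi{\varphi }
\def\eps{\varepsilon }
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bessel convolutions on homogeneous cones:\\
Rigidity and a characterization of symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bessel hypergroups of R\"osler live on cones of positive semidefinite
matrices, and by a result of Voit their automorphisms act transitively on the
open cone. We prove a converse. Consider an associative, weakly continuous,
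probability preserving convolution with neutral element $0$ on an irreducible
convex cone of dimension greater than one. Suppose that its linear automorphisms
act transitively on the interior. Then either the convolution is ordinary
addition, or the cone is symmetric and the convolution is given by the product
formula of a Bessel function of this cone. Commutativity, compact supports,
moments, smoothness and an involution are not assumed. Conversely, each symmetric
cone carries such convolutions. The possible indices are the admissible exponents
of one explicit hyperbolic polynomial.
\end{abstract}

\section{Introduction}

R\"osler \cite{R} constructed one-parameter families of commutative hypergroups
on the cones $\Pi_q(\b F)$ of positive semidefinite $q\times q$-matrices over
$\b F=\b R,\b C,\b H$. Their characters are Bessel functions of matrix argument.
Voit \cite{V} found that these hypergroups resemble vector spaces in that
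$GL(q,\b F)$ acts on them by automorphisms. This fact underlies much of the
probability theory developed for them in \cite{V}, \cite{Ha}. It is natural to
ask which other convolutions have this property, and which other cones can carry
them. In this paper we answer both questions.

Let us first look at the half line. We use the squared radius as coordinate. For
$\mu\in[1/2,\infty]$, the convolution of Kingman \cite{K} is
\begin{equation}\label{kingman}
\delta_s\circ_\mu\delta_t=\text{law of }\ s+t+2\sqrt{st}\,\zeta_\mu
\qquad(s,t\ge0).
\end{equation}
Here $\zeta_\mu$ has a density proportional to $(1-\zeta^2)^{\mu-3/2}$ on
$[-1,1]$ for $1/2<\mu<\infty$, while $\zeta_{1/2}$ is a symmetric sign and
$\zeta_\infty=0$. In all cases $\b E\zeta_\mu^2=1/(2\mu)$. These convolutions are
associative and commute with dilations. But so do many others, for instance the
maximum and the Kendall convolution. They are the subject of Urbanik's theory of
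generalized convolutions \cite{U}. We shall see that this abundance is confined
to dimension one.

Let $\Omega$ be an open convex cone without lines in a finite-dimensional real
vector space $V$, with closure $C$ and linear automorphism group $G(\Omega)$. The
cone is called homogeneous if $G(\Omega)$ is transitive on $\Omega$, and
symmetric if it is also self-dual.

\begin{definition}
A \emph{convolution} on $C$ is a weakly continuous map
$(x,y)\mapsto\delta_x*\delta_y$ from $C\times C$ to the probability measures on
$C$ whose extension
$\nu*\nu'=\iint\delta_x*\delta_y\,d\nu(x)\,d\nu'(y)$ is associative and has
$\delta_0$ as two-sided unit. It is \emph{homogeneous} if the group of all
$g\in G(\Omega)$ with $g(\delta_x*\delta_y)=\delta_{gx}*\delta_{gy}$ for
$x,y\in C$ is transitive on $\Omega$.
\end{definition}

Addition, $\delta_x*\delta_y=\delta_{x+y}$, is a homogeneous convolution on each
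homogeneous cone. R\"osler's hypergroups are further examples, once the matrix
$r$ of \cite{R}, \cite{V} is replaced by $x=r^2$.

An irreducible symmetric cone belongs to a simple Euclidean Jordan algebra with
rank $q$, Peirce constant $d$, determinant $\Delta$ and quadratic representation
$P$. With the Bessel function $\mathcal J_\mu$ of the cone, put
$\phi_s^\mu(x):=\mathcal J_\mu(P(s^{1/2})x)$ for $s,x\in C$. Our main result is:

\begin{theorem}\label{main}
Let $\Omega$ be an irreducible homogeneous cone of dimension greater than one.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $C$ carries a homogeneous convolution different from addition if
and only if $\Omega$ is symmetric.
\item[\rm(2)] Let $*$ be such a convolution. Then all $\delta_x*\delta_y$ have
compact support, and there is a unique index
$\mu\ge\frac12\bigl(d(q-1)+1\bigr)$ with
\begin{equation}\label{product}
\int_C\phi_s^\mu\,d(\delta_x*\delta_y)=\phi_s^\mu(x)\,\phi_s^\mu(y)
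\qquad(s,x,y\in C).
\end{equation}
The index determines $*$. Moreover, $*$ is commutative and invariant under all of
$G(\Omega)$.
\item[\rm(3)] For symmetric $\Omega$, a number $\mu>d(q-1)/2$ occurs as an index
if and only if $D^{-\mu}$ is the Laplace transform of a positive measure on
$C^3$, where $D$ is the polynomial
\begin{equation}\label{def-D}
D(a_1,a_2,a_3):=\Delta(a_1)\Delta(a_2)\Delta(a_3)\,
\Delta(a_1^{-1}+a_2^{-1}+a_3^{-1}).
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) characterizes symmetric cones without reference to a scalar product.
Part (2) shows that, for $q\ge2$, the Bessel functions are forced by the
symmetry which was found in \cite{V}. In particular, no Urbanik convolution
outside the family \eqref{kingman} is the restriction of a homogeneous
convolution on $\Pi_2(\b R)$ to an extreme ray. The bound in (2) says that the
multiplicity $k_1=\mu-(d(q-1)+1)/2$ of the associated root system $B_q$ is
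nonnegative, which is the range of the positivity conjecture stated in \cite{R}.

We do not determine the set of indices explicitly. In particular, the question
in \cite{R}, \cite{V} about $\mu=pd/2$ with non-integer $p\in\,]q,2q-1[$ is not
settled here. Part (3) turns it into a problem of complete monotonicity of the
kind studied by Scott and Sokal \cite{SS}, and (2) shows that there is at most
one candidate for each index.

Let us mention related work. Characterizations of Wishart and Riesz
\emph{distributions} through variance functions or invariance are due to Casalis
\cite{Ca} and to Ishi and Ko\l odziejek \cite{IK}. Riesz distributions exist on
all homogeneous cones, in contrast to (1). A geometric characterization of
symmetric cones through pairs of extreme rays appears in \cite{E}. The
obstruction in Section 5 is of a related nature, but we do not use \cite{E}. The
one-dimensional moment argument in Section 3 is in the spirit of \cite{K}, and
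the Riccati flow in Section 4 is familiar from Bru's Wishart processes \cite{B}.
The existence statement for the exceptional cone depends on a recent preprint of
Wei \cite{W}. Nothing else in Theorem \ref{main} does.

The plan of the paper is the following. Section 2 provides the necessary facts
about cones and Wishart distributions. In Section 3 we show that a homogeneous
convolution has many homomorphisms onto a single Kingman convolution. From this
we derive a central limit theorem in Section 4, which yields (2) for symmetric
cones. Section 5 excludes all other cones, and Section 6 deals with existence.

\section{Cones, Wishart distributions, and Bessel functions}

\subsection{Homogeneous cones}

We use the matrix realization of Ishi; see Section 3.2 of \cite{GI}. Let
$n_1,\dots,n_q\in\b N$. For $k<l$ let $V_{lk}$ be a vector space of real
$n_l\times n_k$-matrices such that, for $j<k<l$,
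\begin{equation}\label{axioms}
V_{lk}V_{kj}\subset V_{lj},\qquad V_{lj}V_{kj}^t\subset V_{lk},\qquad
XX^t\in\b RI\quad(X\in V_{lk}).
\end{equation}
The last condition is imposed for all $k<l$. It gives scalar products on the
$V_{lk}$ by $XY^t+YX^t=2\langle X,Y\rangle I$. Let $V$ be the space of symmetric
block matrices $x$ with diagonal blocks $x_{kk}I$ and blocks $x_{lk}\in V_{lk}$
below the diagonal. The positive definite matrices in $V$ form a homogeneous
cone, and every homogeneous cone is linearly isomorphic to one of this form.

We write $E_k$ for the matrix with $x_{kk}=1$ and all other blocks zero, and
$d_{lk}:=\dim V_{lk}$. If the cone is irreducible, then the graph on
$\{1,\dots,q\}$ whose edges are the pairs with $d_{lk}>0$ is connected.

The lower triangular matrices $t$ with blocks $t_{kk}I$, $t_{kk}>0$, and
$t_{lk}\in V_{lk}$ act by $x\mapsto txt^t$. These maps form a group $T=AN$, with
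diagonal part $A$ and unipotent part $N$. We need the following results of
Vinberg \cite{Vi1}, \cite{Vi2}.

\begin{theorem}\label{vinberg}
Let $\Omega$ be a homogeneous cone.
\begin{enumerate}\itemsep=-1pt
\item[\rm(a)] $G(\Omega)$ has finite index in a real algebraic group. Its maximal
connected triangularizable subgroups are the conjugates of $T$. They act simply
transitively on $\Omega$.
\item[\rm(b)] An irreducible $\Omega$ is symmetric if and only if all $d_{lk}$
are equal.
\end{enumerate}
\end{theorem}

\subsection{Symmetric cones}

Now let $\Omega$ be irreducible and symmetric; our reference is \cite{FK}. Then
$V$ is a simple Euclidean Jordan algebra with unit $e$, scalar product
$(x|y)=\tr(xy)$ and dimension $n=q+dq(q-1)/2$. By Theorem \ref{vinberg}(a), the
Jordan structure can be chosen such that $E_1,\dots,E_q$ is a Jordan frame and
$T$ is its triangular group in the sense of Section VI.3 of \cite{FK}.

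Let $\mathcal R$ be the set of positive multiples of primitive idempotents. It is
a connected analytic manifold which spans $V$, and
\begin{equation}\label{rank-one}
P(p)x=(x|p)\,p\qquad(p\in\mathcal R,\ x\in V).
\end{equation}
For a primitive idempotent $c$ let $V_c:=V(c,1)\oplus V(c,1/2)$ in the Peirce
decomposition. This space has dimension $d(q-1)+1$. The Peirce rules and the
properties of the Frobenius transformations in Section VI.3 of \cite{FK} give:
\begin{enumerate}\itemsep=-1pt
\item[(J1)] $P(u)c$ depends only on the orthogonal projection of $u$ to $V_c$.
\item[(J2)] This projection maps $\{p\in\mathcal R:(p|c)>0\}$ onto
$\{u\in V_c:(u|c)>0\}$.
\item[(J3)] The positive multiples of the elements $g^*E_q$, $g\in N$, fill out
the dense subset $\{p\in\mathcal R:(p|E_q)>0\}$ of $\mathcal R$.
\end{enumerate}
The identity $\Delta(x)\Delta(x^{-1}+y^{-1})\Delta(y)=\Delta(x+y)$ shows that
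$$h(x,y):=\Delta(x)\Delta(x^{-1}+y)=\Delta(y)\Delta(x+y^{-1})$$
is a symmetric polynomial on $V\times V$. For $x\in\Omega$ it equals
$\Delta(e+P(x^{1/2})y)$. The function in \eqref{def-D} satisfies
\begin{equation}\label{D-h}
D(a_1,a_2,a_3)=\Delta(a_1)\Delta(a_2)\,h(a_1^{-1}+a_2^{-1},a_3).
\end{equation}
It is thus a polynomial in $a_3$. By symmetry it is a polynomial in all three
variables, homogeneous of degree $2q$.

\subsection{The formal Bessel convolution}

Let $\mu>d(q-1)/2$. The Riesz measure
$d\omega_\mu(x)=\Gamma_\Omega(\mu)^{-1}\Delta(x)^{\mu-n/q}dx$ on $\Omega$ has the
Laplace transform $\Delta^{-\mu}$. We put $e_\xi(x):=e^{-(\xi|x)}$. For
$w\in\Omega$, the Wishart distribution
$W_w:=\Delta(w)^{-\mu}e_{w^{-1}}\,\omega_\mu$ satisfies
\begin{equation}\label{wishart}
\int e_\xi\,dW_w=h(w,\xi)^{-\mu},\qquad g(W_w)=W_{gw}\quad(g\in G(\Omega)).
\end{equation}
By the uniqueness theorem for Laplace transforms, a function whose integrals with
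respect to all $W_w$ exist and vanish is zero almost everywhere. The same holds
for the measures $W_v\otimes W_w$ on $C^2$. We refer to this as
\emph{completeness}.

For a polynomial $f$ on $V$ let $\hat f(w):=\int f\,dW_w$. Differentiation of
\eqref{wishart} at $\xi=0$ shows that $\hat f$ is a polynomial. The map
$f\mapsto\hat f$ preserves each space of homogeneous polynomials and is injective
by completeness, so it is bijective. Hence there is a unique polynomial $\tau f$
on $V\times V$ with
\begin{equation}\label{def-tau}
\iint\tau f(x,y)\,dW_v(x)\,dW_w(y)=\hat f(v+w)\qquad(v,w\in\Omega).
\end{equation}

\begin{lemma}\label{formal}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] $\tau$ commutes with $G(\Omega)$, and
$(\tau\otimes id)\tau=(id\otimes\tau)\tau$. Moreover,
$\tau f(x,y)=\tau f(y,x)$ and $\tau f(x,0)=f(x)$.
\item[\rm(2)] For a primitive idempotent $c$ and $f=(\cdot|c)^k$ we have
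$\tau f(x,y)=p_k((x|c),(y|c))$, where
\begin{equation}\label{p-k}
p_k(s,t):=\sum_{j=0}^k\binom kj\frac{(\mu)_k}{(\mu)_j(\mu)_{k-j}}\,s^{k-j}t^j.
\end{equation}
\item[\rm(3)] For $u\in V$, the images of $(\cdot|u)$ and $(\cdot|u)^2$ under
$\tau$ are $(x+y|u)$ and $(x+y|u)^2+\frac2\mu(P(u)x|y)$.
\item[\rm(4)] Let $x,y\in C$, and let $\nu$ be a compactly supported measure on
$C$. Then $\int\phi_s^\mu\,d\nu=\phi_s^\mu(x)\phi_s^\mu(y)$ for all $s\in C$ if
and only if $\int f\,d\nu=\tau f(x,y)$ for all polynomials $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f\mapsto\hat f$ commutes with $G(\Omega)$, preserves the value at
$0$, and conjugates $\tau$ into $F(w)\mapsto F(v+w)$. The latter map has all the
stated properties.

(2) As $h(w,tc)=1+t(w|c)$, we have $\hat f(w)=(\mu)_k(w|c)^k$. Now apply the
binomial formula.

(3) We have $\log h(w,tu)=t(w|u)-\frac{t^2}2(P(u)w|w)+O(t^3)$. The transforms of
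the two polynomials are therefore $\mu(w|u)$ and $\mu^2(w|u)^2+\mu(P(u)w|w)$. The
claim follows from \eqref{def-tau}.

(4) Let $\phi_{s,k}$ be the homogeneous part of degree $k$ of the entire function
$\phi_s^\mu$. The termwise form of Proposition XV.2.1 of \cite{FK} is
$\hat\phi_{s,k}(w)=(-1)^k(s|w)^k/k!$. Hence the $\phi_{s,k}$ span the space of
all polynomials, and $\tau\phi_{s,k}=\sum_j\phi_{s,j}\otimes\phi_{s,k-j}$. It
remains to compare powers of $t$ in $\phi_{ts}^\mu=\sum_kt^k\phi_{s,k}$.
\end{proof}

\section{Some results about homogeneous convolutions}

In this section $*$ is a homogeneous convolution on the closure $C$ of an
irreducible cone of dimension greater than one. Thus $q\ge2$. A map $g$ between
spaces with convolutions is called a homomorphism if it takes $\delta_x*\delta_y$
to the product of $\delta_{gx}$ and $\delta_{gy}$. By weak continuity, limits of
linear homomorphisms are homomorphisms. In particular, the group $H$ of linear
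automorphisms of $*$ is closed.

We first check that $H$ contains a triangular group up to rotations.

\begin{lemma}\label{group}
The matrix realization can be chosen such that $N\subset H$, and such that the
following holds for some compact torus $M\subset G(\Omega)$ which commutes with
$A$. For each $a\in A$ there is $m\in M$ with $am\in H$.
\end{lemma}

\begin{proof}
As $\Omega$ is connected, the identity component $H^0$ is transitive. Stabilizers
of points of $\Omega$ are compact. The Levi and Iwasawa decompositions of the
linear group $H^0$ therefore yield a solvable analytic subgroup $S\subset H^0$
with $G(\Omega)=KS$ for a compact set $K$.

Let $\bar S$ be the identity component of the real Zariski closure of $S$. It
lies in $G(\Omega)$ by Theorem \ref{vinberg}(a). Being solvable, it has the form
$(M\times A')\ltimes N'$ with a compact torus $M$, a connected diagonalizable
group $A'$, and a unipotent group $N'$. After conjugation, the triangularizable
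group $A'N'$ lies in $T$. It is a closed, connected and cocompact subgroup of
this simply connected solvable group, and hence equal to $T$. Thus $N'=N$, and
after a further conjugation $A'=A$.

A linear Lie algebra and its algebraic hull have the same derived algebra. Since
$\mathfrak n=[\mathfrak a,\mathfrak n]$, we get $N\subset S$. Finally, the image
of $S$ in the vector group $\bar S/MN\simeq A$ is a cocompact analytic subgroup,
so it is all of $A$.
\end{proof}

We fix such a realization. The torus $M$ preserves the weight spaces $\b RE_k$
and $V_{lk}$ of $A$, and it fixes each $E_k$. For $J\subset\{1,\dots,q\}$ let
$\pi_J$ be the projection of $V$ which deletes all block rows and columns outside
$J$.

\begin{lemma}\label{homs}
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] Each $\pi_J$ is a homomorphism, so $C_J:=\pi_J(C)$ is closed under
$*$. In particular, $*$ induces a convolution $*_k$ on
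$\b R_+E_k\simeq\b R_+$. It commutes with dilations.
\item[\rm(2)] For each block row $R=(R_1,\dots,R_{l-1},vI,0,\dots,0)$ with
$R_j\in V_{lj}$ and $v\in\b R$, the linear form $\lambda_R$ defined by
$RxR^t=\lambda_R(x)I$ is a homomorphism from $(C,*)$ to $(\b R_+,*_l)$.
\item[\rm(3)] For each block column $S$ with entries $S_k=0$ for $k\le j$ and
$S_k\in V_{kj}$ for $k>j$, the set $\b R_+SS^t$ is closed under $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in A$ have the entries $1$ on $J$ and $1/2$ elsewhere, and choose $m$
with $am\in H$. Along a subsequence, $m^i\to id$ and hence $(am)^i\to\pi_J$. The
elements $am\in H$ with arbitrary $a\in A$ induce all dilations of $\b R_+E_k$.

(2) For $v=1$ we have $\lambda_R(x)=(gx)_{ll}$ with some $g\in N$, and the claim
follows from (1). Dilations give the case $v\ne0$, and a limit gives $v=0$.

(3) Let $g_\eps\in N$ be given by the unit matrix with $S/\eps$ added to its
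$j$-th block column. The maps $t\mapsto\eps^2t\,g_\eps(E_j)$ are homomorphisms
from $(\b R_+,*_j)$ to $C$. They tend to $t\mapsto tSS^t$ as $\eps\to0$.
\end{proof}

The next step is where the assumption $q\ge2$ enters. The presence of a second
dimension bounds the supports of the one-dimensional convolutions and fixes their
form.

\begin{proposition}\label{one-dim}
There is $\mu\in[1/2,\infty]$ such that $*_k=\circ_\mu$ for all $k$. If
$\mu=\infty$, then $*$ is addition.
\end{proposition}

\begin{proof}
Let $k<l$ with $d_{lk}>0$, and take a unit vector $X\in V_{lk}$. By Lemma
\ref{homs}(2),
\begin{equation}\label{pencil}
x\longmapsto u^2x_{kk}+2uv\langle X,x_{lk}\rangle+v^2x_{ll}
\end{equation}
is a homomorphism to $(\b R_+,*_l)$ for all $u,v\in\b R$. The case $(u,v)=(1,0)$
gives $*_k=*_l$. By connectedness, all $*_k$ coincide with one convolution
$\circ$.

Let $z$ have the law $\delta_{E_k}*\delta_{E_l}$. As $0$ is neutral,
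$z_{kk}=z_{ll}=1$ almost surely. Since $z\in C$, the variable
$\zeta:=\langle X,z_{lk}\rangle$ satisfies $|\zeta|\le1$. Applying \eqref{pencil}
to $z$, we find that
$$\delta_{u^2}\circ\delta_{v^2}=\text{law of }\ u^2+v^2+2uv\zeta
\qquad(u,v\in\b R).$$
Replacing $u$ by $-u$ shows that $\zeta$ is symmetric. The $i$-th moment of
$\delta_s\circ\delta_t$ is therefore a polynomial $\sum_ja_{i,j}s^{i-j}t^j$, with
$a_{i,0}=1$ and
$$a_{i,1}=\beta_i:=i+2i(i-1)\,\b E\zeta^2>0\qquad(i\ge1).$$
Compare the coefficients of $r$ in the $i$-th moments of
$(\delta_s\circ\delta_t)\circ\delta_r$ and
$\delta_s\circ(\delta_t\circ\delta_r)$. This gives
\begin{equation}\label{recursion}
\beta_i\,a_{i-1,j-1}=\beta_j\,a_{i,j}\qquad(1\le j\le i).
\end{equation}
So all moments are determined by $\b E\zeta^2\in[0,1]$. Define $\mu$ by
$\b E\zeta^2=1/(2\mu)$. The same computation applies to $\circ_\mu$. As the
supports are compact, we conclude that $\circ=\circ_\mu$.

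The forms \eqref{pencil} span the dual space of $V$. For $\mu=\infty$, each of
them maps $\delta_x*\delta_y$ to the point mass at its value at $x+y$. This
proves the last claim.
\end{proof}

We note that, by \eqref{recursion}, the moments of $\delta_s\circ_\mu\delta_t$
for finite $\mu$ are the polynomials \eqref{p-k}.

\section{Rigidity on symmetric cones}

In this section $\Omega$ is symmetric and irreducible with $q\ge2$, and $*$ is a
homogeneous convolution different from addition. Let $\mu<\infty$ be as in
Proposition \ref{one-dim}. For $g\in N$, the form $x\mapsto(gx|E_q)$ is a
homomorphism to $(\b R_+,\circ_\mu)$. By (J3), the same then holds for
$(\cdot|p)$ with arbitrary $p\in\mathcal R$. In other words, if $z$ has the law
$\delta_x*\delta_y$, then
\begin{equation}\label{marginals}
(z-x-y\,|\,p)\ \text{ has the law of }\ 2\sqrt{(x|p)(y|p)}\,\zeta_\mu
\qquad(p\in\mathcal R).
\end{equation}
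As $\mathcal R$ contains a basis of $V$, there is a constant $K$ with
\begin{equation}\label{support}
\|z-x-y\|\le K\sqrt{\|x\|\,\|y\|}\quad\text{a.s.},\qquad\text{and}\qquad
\b Ez=x+y.
\end{equation}

The marginals \eqref{marginals} involve only a thin set of directions, and for
general $y$ they do not determine the covariance of $z$. They do so if $y$ has
rank one.

\begin{lemma}\label{covariance}
Let $c$ be a primitive idempotent, $t>0$ and $x\in C$, and let $z$ have the law
$\delta_x*\delta_{tc}$. Then $U:=z-x-tc$ satisfies
\begin{equation}\label{cov}
\b E\,(U|u)^2=\frac{2t}\mu\,(x|P(u)c)\qquad(u\in V).
\end{equation}
Moreover, $2\mu\ge d(q-1)+1$.
\end{lemma}

\begin{proof}
The space $V(c,0)$ is spanned by primitive idempotents $p$ with $(c|p)=0$. For
these, $(U|p)=0$ by \eqref{marginals}. Hence $U\in V_c$ almost surely. Together
with (J1), this shows that both sides of \eqref{cov} are quadratic forms in the
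projection of $u$ to $V_c$. They agree for $u\in\mathcal R$ by \eqref{rank-one}
and \eqref{marginals}. By (J2) they agree everywhere.

Now take $x=e$ and $t=1$. The quadratic form $Q(u):=(e|P(u)c)=(u^2|c)$ is
positive definite on $V_c$, since $Q(sc+u')=s^2+\|u'\|^2/2$ for $u'\in V(c,1/2)$.
By \eqref{marginals} and (J2), we have $(U|u)^2\le4Q(u)$ almost surely for each
$u\in V_c$ with $(u|c)\ne0$. Using a countable dense set, we see that almost
surely this holds for all $u\in V_c$. Thus $\sum_i(U|u_i)^2\le4$ for a
$Q$-orthonormal basis $(u_i)$ of $V_c$. Taking expectations gives
$\frac2\mu\dim V_c\le4$.
\end{proof}

In particular $\mu>d(q-1)/2$, so the Wishart distributions of Section 2.3 are
available. We now show that they arise as limits of random walks with small steps
of rank one.

\begin{proposition}\label{clt}
For all $v,w\in\Omega$ we have $W_v*W_w=W_{v+w}$.
\end{proposition}

\begin{proof}
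Let $w=\sum_iw_ic_i$ be a spectral decomposition. For $0<\eps\le1$ put
$$\nu_\eps:=\frac1q\sum_{i=1}^q\delta_{\eps q\mu w_ic_i},\qquad
R_\eps f(x):=\int f\,d(\delta_x*\nu_\eps).$$
Let $z$ have the law $\delta_x*\nu_\eps$, let $\xi$ range over a compact subset
of $\Omega$, and put $\eta:=(z-x|\xi)$. By \eqref{support} and \eqref{cov},
$$|\eta|\le K_1\sqrt{\eps(1+\|x\|)},\qquad \b E\eta=\eps\mu(w|\xi),\qquad
\b E\eta^2=2\eps\,(x|P(\xi)w)+O(\eps^2).$$
We have $|e^{-\eta}-1+\eta-\eta^2/2|\le|\eta|^3e^{|\eta|}$, and
$e_\xi(x)\le e^{-\kappa\|x\|}$ for some $\kappa>0$. Therefore
\begin{equation}\label{one-step}
R_\eps e_\xi(x)=e_\xi(x)\bigl(1-\eps\mu(w|\xi)+\eps(x|P(\xi)w)\bigr)
+O(\eps^{3/2}),
\end{equation}
uniformly in $x\in C$ and in these $\xi$.

Now fix $\xi\in\Omega$. For $t\in[0,1]$ define
$$\xi_t:=(\xi^{-1}+tw)^{-1},\qquad f_t:=h(\xi,tw)^{-\mu}\,e_{\xi_t}.$$
We have $\partial_t\xi_t=-P(\xi_t)w$ and $\partial_t\log h(\xi,tw)=(w|\xi_t)$, so
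that
$$\partial_tf_t(x)=\bigl(-\mu(w|\xi_t)+(x|P(\xi_t)w)\bigr)f_t(x).$$
The $\xi_t$ form a compact subset of $\Omega$, and $\partial_t^2f_t$ is bounded
on $[0,1]\times C$. Hence \eqref{one-step} yields
$\|R_\eps f_t-f_{t+\eps}\|_\infty=O(\eps^{3/2})$, uniformly for
$0\le t\le1-\eps$. The operator $R_\eps$ is a contraction for the supremum norm.
With $\eps=1/k$, telescoping gives
$\|R_{1/k}^kf_0-f_1\|_\infty=O(k^{-1/2})$. By associativity this means that
\begin{equation}\label{limit}
\lim_{k\to\infty}\int e_\xi\,d\bigl(\delta_x*\nu_{1/k}^{*k}\bigr)
=h(\xi,w)^{-\mu}\,e_{\xi_1}(x)\qquad(x\in C,\ \xi\in\Omega).
\end{equation}
For $x=0$, the continuity theorem for Laplace transforms and \eqref{wishart} show
that $\nu_{1/k}^{*k}\to W_w$ weakly. The function
$y\mapsto\int e_\xi\,d(\delta_x*\delta_y)$ is bounded and continuous. So the left
side of \eqref{limit} equals $\int e_\xi\,d(\delta_x*W_w)$. We integrate over $x$
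with respect to $W_v$ and obtain
$$\int e_\xi\,d(W_v*W_w)=\bigl(h(\xi,w)\,h(\xi_1,v)\bigr)^{-\mu}
=\bigl(\Delta(\xi)\Delta(\xi^{-1}+w+v)\bigr)^{-\mu}.$$
This is the Laplace transform of $W_{v+w}$.
\end{proof}

\begin{theorem}\label{rigid}
For all polynomials $f$ and all $x,y\in C$,
$$\int f\,d(\delta_x*\delta_y)=\tau f(x,y).$$
Consequently, Theorem \ref{main}(2) holds for symmetric cones.
\end{theorem}

\begin{proof}
By \eqref{support} and weak continuity, the left side is a continuous function of
$(x,y)$ of polynomial growth. By Proposition \ref{clt}, its integral with respect
to $W_v\otimes W_w$ is $\hat f(v+w)$. The identity now follows from
\eqref{def-tau} and completeness.

Compactly supported measures are determined by their moments. So $\mu$ determines
$*$, and Lemma \ref{formal} gives commutativity, invariance under $G(\Omega)$,
and \eqref{product}. The index in \eqref{product} is unique by parts (3) and (4)
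of that lemma. The lower bound is contained in Lemma \ref{covariance}.
\end{proof}

\section{Cones which are not symmetric}

We return to the setting of Section 3 and assume that $*$ is not addition. Then
$\mu<\infty$, so $\delta_1\circ_\mu\delta_1$ is not a point mass. We first apply
the preceding theorem to faces of rank two.

\begin{lemma}\label{diagonal}
Let $k<l$.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] The form $x\mapsto x_{kk}+x_{ll}$ is not a homomorphism to
$(\b R_+,\circ_\mu)$.
\item[\rm(2)] The ray through $y:=E_k+E_l$ is not closed under $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form has the value $1$ at $E_k$ and at $E_l$. By Lemma \ref{homs}(1) it
is almost surely equal to $2$ under $\delta_{E_k}*\delta_{E_l}$. But
$\delta_1\circ_\mu\delta_1\ne\delta_2$.

(2) Let $J:=\{k,l\}$. If $d_{lk}=0$, then $C_J$ is a quadrant, and Lemma
\ref{homs}(1) gives
$\delta_{sE_k}*\delta_{tE_l}=\delta_{tE_l}*\delta_{sE_k}=\delta_{sE_k+tE_l}$.
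Hence
$$\delta_y*\delta_y=(\delta_{E_k}*\delta_{E_k})*(\delta_{E_l}*\delta_{E_l}).$$
Under this measure the two coordinates are independent and non-constant, so it is
not concentrated on the diagonal.

If $d_{lk}>0$, then $C_J$ is the Lorentz cone given by $x_{kk},x_{ll}\ge0$ and
$x_{kk}x_{ll}\ge\langle x_{lk},x_{lk}\rangle$, with unit $y$. It is preserved by
the automorphisms $am$ of Lemma \ref{group} and by the subgroup of $N$ belonging
to $V_{lk}$. Together these act transitively on its interior. So Theorem
\ref{rigid} applies to the restriction of $*$ to $C_J$. By Lemma
\ref{formal}(3), the variance of $(\cdot|u)$ under $\delta_y*\delta_y$ is a
positive multiple of $\|u\|^2$. This measure is therefore not concentrated on a
line.
\end{proof}

\begin{theorem}\label{symmetric}
The cone $\Omega$ is symmetric.
\end{theorem}

\begin{proof}
Let $j<k<l$. We claim that
\begin{equation}\label{dims}
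d_{lk}>0\ \Longrightarrow\ d_{lj}=d_{kj},\qquad\qquad
d_{kj}>0\ \Longrightarrow\ d_{lj}=d_{lk}.
\end{equation}

For the first implication take a unit vector $X\in V_{lk}$. By \eqref{axioms},
$Z\mapsto XZ$ is an isometry from $V_{kj}$ into $V_{lj}$. Suppose it is not onto,
and choose a unit vector $Y\in V_{lj}$ orthogonal to its image. Let $R$ be the
block row with $R_j=Y$, $R_k=X$ and all other entries zero. Then
$$\lambda_R(x)=x_{jj}+x_{kk}+2\langle Xx_{kj},Y\rangle=x_{jj}+x_{kk}.$$
This form is a homomorphism by Lemma \ref{homs}(2), contrary to Lemma
\ref{diagonal}(1).

For the second implication take a unit vector $X\in V_{kj}$. Then $Z\mapsto ZX$
is an isometry from $V_{lk}$ into $V_{lj}$. Suppose again that a unit vector
$Y\in V_{lj}$ is orthogonal to the image. We have $YX^t\in V_{lk}$ and
$\langle YX^t,Z\rangle=\langle Y,ZX\rangle=0$ for all $Z\in V_{lk}$, so $YX^t=0$.
The block column $S$ with $S_k=X$, $S_l=Y$ and all other entries zero thus
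satisfies $SS^t=E_k+E_l$. Now Lemma \ref{homs}(3) contradicts Lemma
\ref{diagonal}(2).

By \eqref{dims}, if two of the numbers $d_{kj},d_{lj},d_{lk}$ are positive, then
all three are equal. The connected graph of Section 2.1 is therefore complete,
and all $d_{lk}$ coincide. Theorem \ref{vinberg}(b) finishes the proof.
\end{proof}

This proves Theorem \ref{main}(2) and the necessity in Theorem \ref{main}(1).

\begin{remark}
Reducible cones bring nothing new. Lemmas \ref{group} and \ref{homs}(1) do not
use irreducibility, so the projections onto the irreducible summands are
homomorphisms. Points from different summands then simply add. As for the
quadrant above, a homogeneous convolution is the direct product of homogeneous
convolutions on the summands.
\end{remark}

\section{Existence of Bessel convolutions}

Let $\Omega$ be symmetric and irreducible with $q\ge2$. The following result
contains Theorem \ref{main}(3).

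\begin{proposition}\label{criterion}
For $\mu>d(q-1)/2$ the following are equivalent.
\begin{enumerate}\itemsep=-1pt
\item[\rm(1)] There is a homogeneous convolution of index $\mu$ on $C$.
\item[\rm(2)] $D^{-\mu}$ is the Laplace transform of a positive measure on $C^3$.
\item[\rm(3)] For all $x,y\in C$ there is a compactly supported probability
measure $\nu_{x,y}$ on $C$ with
$\int\phi_s^\mu\,d\nu_{x,y}=\phi_s^\mu(x)\phi_s^\mu(y)$ for all $s\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_{x,y}$ be any Markov kernel from $C^2$ to $C$. By \eqref{D-h} and
\eqref{wishart}, the measure
$d\nu_{x,y}(z)\,d\omega_\mu(x)\,d\omega_\mu(y)$ has the Laplace transform
$D^{-\mu}$ if and only if
\begin{equation}\label{kernel}
\iint\nu_{x,y}\,dW_v(x)\,dW_w(y)=W_{v+w}\qquad(v,w\in\Omega).
\end{equation}
Thus (1) implies (2) by Proposition \ref{clt}, and (3) by Theorem \ref{rigid}.

Assume (2). Since $D(a_1,a_2,0)=\Delta(a_1)\Delta(a_2)$, the representing measure
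has the marginal $\omega_\mu\otimes\omega_\mu$ in the first two variables.
Disintegration gives a Markov kernel satisfying \eqref{kernel}. By
\eqref{def-tau} and completeness, for almost all $(x,y)$,
\begin{equation}\label{moments}
\int f\,d\nu_{x,y}=\tau f(x,y)\quad\text{for all polynomials }f.
\end{equation}
If we assume (3) instead, then \eqref{moments} holds for all $(x,y)$ by Lemma
\ref{formal}(4).

It remains to deduce (1) from the validity of \eqref{moments} on a dense set.
Note that $\mu>1/2$. By Lemma \ref{formal}(2), the image of $\nu_{x,y}$ under
$(\cdot|E_k)$ has the moments of the compactly supported measure
$\delta_{(x|E_k)}\circ_\mu\delta_{(y|E_k)}$. It is therefore equal to this
measure. Summing over $k$, we see that $\nu_{x,y}$ is supported by the compact
set $\{z\in C:\tr z\le2\tr(x+y)\}$.

By weak compactness, probability measures with this support bound and with
\eqref{moments} then exist for all $x,y\in C$. They are unique and depend weakly
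continuously on $(x,y)$. By Lemma \ref{formal}(1),
$\delta_x*\delta_y:=\nu_{x,y}$ is a convolution invariant under $G(\Omega)$. By
parts (3) and (4) of that lemma, it is not addition and has the index $\mu$.
\end{proof}

To complete the proof of Theorem \ref{main}(1), we need one index for each cone.
For the exceptional cone we use the following theorem of Wei \cite{W}: \emph{if
$F$ is a complete hyperbolic polynomial in $m$ variables, positive on its
hyperbolicity cone, then for each $\alpha\ge4096m^2$ the function $F^{-\alpha}$
is the Laplace transform of a positive measure on the dual cone.}

\begin{proposition}
Every irreducible symmetric cone of rank $q\ge2$ carries a homogeneous
convolution different from addition.
\end{proposition}

\begin{proof}
We check condition (2) of Proposition \ref{criterion}. Suppose first that $V$ is
not exceptional. Then $V$ is a unital Jordan subalgebra of the real symmetric
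$\ell\times\ell$-matrices for arbitrarily large $\ell$, and
$\det a=\Delta(a)^{\ell/q}$ for $a\in\Omega$; see Section IV.4 and Chapter V of
\cite{FK}. Define $\sigma:\b R^\ell\to C$ by $(\sigma(u)|a)=u^tau$. Consider the
image of Lebesgue measure on $\b R^{2\ell}$ under
$(u,u')\mapsto(\sigma(u),\sigma(u'),\sigma(u+u'))$. Its Laplace transform is
$$\pi^\ell\det\begin{pmatrix}a_1+a_3&a_3\\a_3&a_2+a_3\end{pmatrix}^{-1/2}
=\pi^\ell\,D(a_1,a_2,a_3)^{-\ell/(2q)}.$$
Hence $\mu=\ell/(2q)$ is an index when $\ell$ is large.

For arbitrary $V$, the tube $\Omega+iV$ is stable under addition and inversion,
and $\Delta$ has no zero on it. So the homogeneous polynomial $D$ has no zero on
$\Omega^3+iV^3$. It is therefore hyperbolic, with a hyperbolicity cone containing
$\Omega^3$. It becomes complete after we divide by the lineality space of this
cone, and the dual cone lies in $C^3$. By Wei's theorem, every
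$\mu\ge4096\,(3n)^2$ is an index.
\end{proof}

\begin{remark}
By Proposition \ref{criterion}(2), the indices of a given cone form an additive
semigroup. For $\Pi_q(\b F)$ it contains $[d(q-1/2),\infty[$ and the numbers
$pd/2$ with integers $p\ge q$, by \cite{R}. For $\b F=\b R$ the value $p=q$ shows
that the lower bound in Theorem \ref{main}(2) is attained.
\end{remark}

\end{document}
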